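\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{Sharp growth of $p$-subharmonic functions\\ in planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We prove sharp versions, for the $p$-Laplace equation in the plane, of the classical growth theorems of Beurling, Ahlfors and Denjoy--Carleman--Ahlfors.
For every $1<p<\infty$ and every simply connected domain, a $p$-subharmonic function with nonpositive boundary values is either nonpositive or grows at least like $R^{1-1/p}$.
Locally, this gives the optimal boundary decay exponent $1-1/p$, with no assumption on the regularity of the boundary.
For $4-2\sqrt2\le p\le4+2\sqrt2$ we show that sectors give the slowest growth among unbounded Jordan domains of given mean angular width, and we find the least possible growth of an entire $p$-subharmonic function with $k$ tracts.
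The first of these two results holds for all $p$ if the width is at least $3\pi/2$.
The proofs rest on a pointwise inequality, involving the stream function, which replaces conformal invariance in the length--area method.
\end{abstract}

\section{Introduction}

We study subsolutions of the $p$-Laplace equation
\begin{align}\label{eq:main}
\nabla\cdot\left(|Du|^{p-2}Du\right)=0,\qquad 1<p<\infty,\tag{$\star$}
\end{align}
in domains $D\subset\mathbb R^2$, under the boundary condition
\begin{align}\label{eq:bc}
\limsup_{x\to y}u(x)\le0\quad\text{for all}\quad y\in\partial D.\tag{$\star\star$}
\end{align}
Growth is measured by $M(R)=\sup\{u(x):x\in D,\ |x|\le R\}$, and the size of the domain by the angular measure $\vartheta(r)$ of $D\cap\{|x|=r\}$.

In a sector of opening $\Theta\in(0,2\pi]$, Krol' \cite{K73} and Aronsson \cite{A86} constructed a positive solution $r^\alpha f(\theta)$ which vanishes on the boundary.
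The exponent $\alpha=\alpha(p,\Theta)$ is determined by
\begin{align}\label{eq:alpha}
\frac{\Theta}{\pi}=1-(\alpha-1)\sqrt{\frac{p-1}{\alpha\beta}},\qquad \alpha>0,\quad\beta:=(p-1)\alpha+2-p>0.
\end{align}
In particular, $\alpha(2,\Theta)=\pi/\Theta$, $\alpha(p,\pi)=1$ and $\alpha(p,2\pi)=1-1/p$.
We show that these solutions are extremal among domains of very general shape, provided that
\begin{align}\label{eq:ass}
4-2\sqrt2\le p\le4+2\sqrt2\qquad\text{or}\qquad\Theta\ge\frac{3\pi}{2}.\tag{$\star\star\star$}
\end{align}
The interval is approximately $[1.17,\,6.83]$.
Our basic estimate (Theorem \ref{th:main}) bounds the decay of a solution along a channel in terms of the area of the channel in logarithmic coordinates.
In Section \ref{sec:applic} we derive three sharp consequences for subsolutions which satisfy \eqref{eq:bc} and are positive somewhere.

{\bf (1)} For all $1<p<\infty$ and every simply connected $D\ne\mathbb R^2$, we have $M(R)\ge cR^{1-1/p}$ for large $R$.
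This follows from a local estimate whose constant depends only on $p$ (Theorem \ref{th:beurling}).

{\bf (2)} If \eqref{eq:ass} holds and $D$ is bounded by a Jordan curve through infinity, then $M(R)\ge cR^{\alpha(p,\Theta)}$ as soon as $\vartheta(r)$ is at most $\Theta$ in the logarithmic mean (Theorem \ref{th:ahlfors}).

{\bf (3)} If $4-2\sqrt2\le p\le4+2\sqrt2$ and $k\ge2$ subsolutions are given on arbitrary disjoint domains, then the geometric mean of their maxima is at least $cR^{\alpha(p,2\pi/k)}$ (Theorem \ref{th:dca}).

Assumption \eqref{eq:ass} is used only in the pointwise inequality of Lemma \ref{le:pointwise}.
We do not know whether (2) and (3) hold for the remaining parameters.

For $p=2$ these results go back to Beurling \cite{B33}, Ahlfors \cite{A30} and Carleman \cite{C33}.
For $p\ne2$, sharp results have been obtained by comparison with explicit barriers.
Lindqvist \cite{L85} treated halfspaces, and Lundstr\"om \cite{L22} and D\"uzg\"un--Lundstr\"om--Olofsson \cite{DLO26} characterized growth in halfspaces for fully nonlinear equations by means of ODEs.
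Closest to our results are the estimates of $p$-harmonic measure by Lundstr\"om--Vasilis \cite{LV13} and the sharp Phragm\'en--Lindel\"of theorem in sectors by Lundstr\"om--Singh \cite{LS21}.
Such barriers require the domain to fit inside a model domain, and they cannot follow a boundary that spirals or folds.
Integral methods apply to general domains, see Miklyukov \cite{M80} and Granlund--Lindqvist--Martio \cite{GLM85}, but to our knowledge they have not produced the exponent \eqref{eq:alpha} when $p\ne2$.
In a general simply connected domain, boundary decay with some positive exponent follows from capacity estimates \cite{HKM}, and for $p>2$ the radial solution gives the smaller exponent $(p-2)/(p-1)$.
We also mention the study of $p$-harmonic measure in simply connected domains by Lewis--Nystr\"om--Poggi-Corradini \cite{LNP11}, and the recent boundary Harnack principle in uniform domains of Hara \cite{H26}.

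Our argument is modelled on the length--area method of Ahlfors \cite{A30}, with the stream function of Aronsson--Lindqvist \cite{AL88} in place of the harmonic conjugate.
It is a calibration argument: we integrate a combination of Jacobians which is bounded below for every solution, with equality for the solution in the sector.

\subsection*{Preliminaries}

We write $q=p-1$ and denote by $B(x,r)$ an open disc.
The letter $c$ stands for a positive constant which may change from line to line.
Continuous weak solutions of \eqref{eq:main} are called $p$-harmonic.
An upper semicontinuous function is $p$-subharmonic if it obeys the comparison principle with $p$-harmonic functions.

From Heinonen--Kilpel\"ainen--Martio \cite{HKM} we use the comparison principle, the strong maximum principle, the inequalities of Harnack and Caccioppoli, and the solvability of the Dirichlet problem with continuous data in bounded Jordan domains.
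We also use that if $u$ is $p$-subharmonic in $D$ and satisfies \eqref{eq:bc}, then $u^+=\max\{u,0\}$, extended by zero, is $p$-subharmonic in $\mathbb R^2$.
Three further facts are needed.
\begin{itemize}
\item[(a)] Bounded $p$-harmonic functions satisfy interior $C^{1,\gamma}$ estimates for some $\gamma=\gamma(p)>0$, see \cite{Le83}.
\item[(b)] The critical points of a nonconstant $p$-harmonic function in a planar domain are isolated, see \cite{Ma88}.
\item[(c)] Let $h$ be positive and $p$-harmonic in the upper half of $B(0,1)$, and vanish continuously on the diameter.
Then $c^{-1}x_2\le h(x)/h(0,\tfrac12)\le c\,x_2$ in the upper half of $B(0,1/c)$, where $c=c(p)$, see \cite{AKSZ07}.
\end{itemize}

We work in the coordinates $x=e^{t+i\theta}$, $(t,\theta)\in\mathbb R^2$.
Equation \eqref{eq:main} then reads
\begin{align}\label{eq:log}
\nabla\cdot\left(e^{(2-p)t}|Dh|^{p-2}Dh\right)=0,\qquad Dh=(h_t,h_\theta),
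\end{align}
and the facts above carry over to \eqref{eq:log}.
In a simply connected domain, a solution $h$ has a stream function $v\in C^1$, defined up to a constant by
\begin{align}\label{eq:stream}
v_\theta=e^{(2-p)t}|Dh|^{p-2}h_t,\qquad v_t=-e^{(2-p)t}|Dh|^{p-2}h_\theta.
\end{align}

\section{Estimating growth in terms of logarithmic area}

Fix $\Theta\in(0,2\pi]$, let $\alpha,\beta$ be given by \eqref{eq:alpha}, and put $j=q\alpha/\beta>0$.
Note that $2-p=(1-j)\beta$.
For $|\psi|\le\pi/2$ we write $C=\cos^2\psi$, $S=\sin^2\psi$ and
$$
N=qC+j^2S,\qquad V=C+qS,\qquad W=C+jS,
$$
and we define the smooth functions
\begin{align}\label{eq:abg}
a(\psi)=\frac{N}{\alpha\beta W^2},\qquad b(\psi)=\frac{V}{\beta W},\qquad g(\psi)=\frac{(1-j)V\sin\psi\cos\psi}{\beta W^2}.
\end{align}
Here $a$ and $b$ are positive and $g$ is odd.
Elementary integration and \eqref{eq:alpha} give
\begin{align}\label{eq:int}
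\int_{-\pi/2}^{\pi/2}b\,d\psi=\frac{\pi(q+\sqrt j)}{\beta\sqrt j\,(1+\sqrt j)}=\pi\left(1-\frac{\beta-1}{\beta\sqrt j}\right)=\Theta.
\end{align}
We put $A=A(p,\Theta)=\int_{-\pi/2}^{\pi/2}a\,d\psi$.

By a \emph{channel of length $L>0$} we mean a bounded Jordan domain $\Omega$ in the $(t,\theta)$-plane, together with a closed arc $J\subset\partial\Omega\cap\{t>L\}$, such that
\begin{itemize}
\item[] $\Omega\cap\{t<0\}=(-1,0)\times I$ for some open interval $I$, and every section $\Omega\cap\{t=\tau\}$ has measure at most $2\pi$.
\end{itemize}
Let $z_*$ be the centre of the rectangle $(-1,0)\times I$.
Choose a closed arc $J'\subset\partial\Omega\cap\{t>L\}$ containing $J$ in its interior.
Choose continuous boundary data which equal $1$ on $J$, vanish off $J'$, and are strictly monotone on the two arcs of $J'\setminus J$.
We call the solution $h$ of \eqref{eq:log} with these data a \emph{potential} of the channel.

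\begin{theorem}\label{th:main}
Suppose that \eqref{eq:ass} holds and let $h$ be a potential of a channel $\Omega$ of length $L$. Then
$$
\log\frac{1}{h(z_*)}\ \ge\ \alpha L+\frac{\Theta L-|\Omega\cap\{0<t<L\}|}{A}-c,
$$
where $c$ depends only on $p$, $\Theta$ and $|I|$.
\end{theorem}

Thus a channel of mean width at most $\Theta$ damps a solution by at least the factor $ce^{-\alpha L}$, however it winds.
A straight channel of width $\Theta$ corresponds to a sector, so the rate $\alpha$ cannot be improved.
To apply the theorem to a subsolution $w$, we use that
\begin{align}\label{eq:comp}
w\le0\ \text{ on }\partial\Omega\setminus J\quad\text{and}\quad w\le M\ \text{ on }J\qquad\text{imply}\qquad w\le Mh\ \text{ in }\Omega,
\end{align}
for any $M\ge0$.

The proof needs two lemmas. The first is a variant of Young's inequality.

\begin{lemma}\label{le:young}
Let $\kappa=(p-2)/p$ and let $K\ge0$ satisfy
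\begin{align}\label{eq:K}
K\max\{\kappa^2,2\kappa^4\}\le1-\kappa^2.
\end{align}
Let $e,e^\perp$ be an orthonormal basis of $\mathbb R^2$, and let $P=P_0e+Xe^\perp$ and $Q=Q_0e-Xe^\perp$, where
$$
P_0,Q_0\ge0,\qquad qP_0+Q_0=p,\qquad X^2\le KP_0Q_0.
$$
Then, for all $\zeta\in\mathbb R^2$,
$$
|\zeta|^p-P\cdot|\zeta|^{p-2}\zeta-Q\cdot\zeta+P_0+Q_0-1\ \ge\ 0.
$$
\end{lemma}

\noindent{\bf Proof.}
By continuity we may assume $m=|\zeta|>0$.
It suffices to show that $|m^qP+mQ|\le m^p+P_0+Q_0-1$.
Put $\lambda=P_0/p$, $\mu=Q_0/p$, $y=\frac p2\log m$ and $U_\pm=\cosh y\pm\kappa\sinh y>0$.
Since $q\lambda+\mu=1$,
\begin{align*}
m^p+P_0+Q_0-1&=\lambda(qm^p+1)+\mu(m^p+q)=p\,m^{p/2}(\lambda U_++\mu U_-),\\
|m^qP+mQ|^2&\le p^2m^p\left((\lambda e^{\kappa y}+\mu e^{-\kappa y})^2+4K\lambda\mu\sinh^2\kappa y\right).
\end{align*}
Let $D_\pm=U_\pm^2-e^{\pm2\kappa y}$.
As $U_+U_--1=(1-\kappa^2)\sinh^2y$, we have to prove that
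\begin{align}\label{eq:toprove}
\lambda^2D_++\mu^2D_-+2\lambda\mu\left((1-\kappa^2)\sinh^2y-2K\sinh^2\kappa y\right)\ge0.
\end{align}
Differentiation shows that
$$
e^{\mp\kappa y}U_\pm=1+(1-\kappa^2)\int_0^ye^{\mp\kappa\tau}\sinh\tau\,d\tau,
$$
and the integral is nonnegative for all $y$.
Hence $D_\pm\ge0$, and by the Cauchy--Schwarz inequality
$$
D_+D_-\ge4(1-\kappa^2)^2(\cosh y-1)^2\ge(1-\kappa^2)^2y^4.
$$
The left hand side of \eqref{eq:toprove} is therefore at least
$$
2\lambda\mu\left((1-\kappa^2)(y^2+\sinh^2y)-2K\sinh^2\kappa y\right).
$$
Write $\sinh^2y=y^2+\sum_{k\ge2}c_ky^{2k}$, where $c_k>0$.
In the last bracket, the coefficient of $y^2$ is $2(1-\kappa^2-K\kappa^2)$, and that of $y^{2k}$, $k\ge2$, is $c_k(1-\kappa^2-2K\kappa^{2k})$.
All of them are nonnegative by \eqref{eq:K}. $\hfill\Box$\\

\begin{lemma}\label{le:pointwise}
Suppose that \eqref{eq:ass} holds.
Let $h$ be a positive solution of \eqref{eq:log} with stream function $v$, and let $s=\log h$.
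Define $\psi\in(-\pi/2,\pi/2)$ by
\begin{align}\label{eq:psi}
\left(\frac{\alpha}{\cos\psi}\right)^{q}\sin\psi=\beta\,e^{(p-2)t}\,\frac{v}{h^{q}}.
\end{align}
Then $\psi\in C^1$ and
\begin{align}\label{eq:F}
F:=a(\psi)\,(s_t\psi_\theta-s_\theta\psi_t)-\big(\alpha a(\psi)+b(\psi)\big)\psi_\theta-g(\psi)\,\psi_t+1\ \ge\ 0.
\end{align}
\end{lemma}

When $p=2$ we have $\psi=\arg(h+iv)$ and $F=|D\psi/\alpha-(0,1)|^2$, which is the inequality behind the length--area method.
For general $p$, the solution in the sector has $s_t=\alpha$, $\psi_t=0$ and $b(\psi)\psi_\theta=1$, so that $F\equiv0$.\\

\noindent{\bf Proof of Lemma \ref{le:pointwise}.}
Put $\rho=\alpha/\cos\psi$.
The left hand side of \eqref{eq:psi} maps $(-\pi/2,\pi/2)$ onto $\mathbb R$ and has derivative $\rho^pV/\alpha>0$.
Hence $\psi$ is well defined and $C^1$.
Write $Ds=\rho\zeta$ and $\sigma=|\zeta|^{p-2}\zeta$.
Differentiating \eqref{eq:psi} and using \eqref{eq:stream} gives
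\begin{align*}
\psi_\theta&=\frac{\beta\cos\psi}{V}\left(\sigma_1-j\zeta_2\tan\psi\right),\\
\psi_t&=-\frac{\beta\cos\psi}{V}\left(\sigma_2+j\zeta_1\tan\psi+(1-j)\sin\psi\right),
\end{align*}
and so
$$
s_t\psi_\theta-s_\theta\psi_t=\frac{\alpha\beta}{V}\left(|\zeta|^p+(1-j)\zeta_2\sin\psi\right).
$$
We insert these expressions and \eqref{eq:abg} into \eqref{eq:F}.
Since $W^2+(j-1)^2SC=C+j^2S$, the result is
\begin{align}\label{eq:F2}
\frac{VW^2}{N}\,F=|\zeta|^p-P\cdot\sigma-Q\cdot\zeta+\frac{V(C+j^2S)}{N},
\end{align}
where
\begin{align*}
P&=(P_1,P_2)=\frac1N\Big((N+VW)\cos\psi,\ (j-1)VC\sin\psi\Big),\\
Q&=\Big(jP_2\tan\psi,\ (j-1)\sin\psi-jP_1\tan\psi\Big).
\end{align*}
Let $e=(\cos\psi,-\sin\psi)$, $e^\perp=(\sin\psi,\cos\psi)$ and $E=q+j^2$.
Using $C+S=1$ we find that $P=P_0e+Xe^\perp$ and $Q=Q_0e-Xe^\perp$, with
$$
P_0=\frac{C(pC+ES)}{N},\qquad Q_0=\frac{S(EC+pj^2S)}{N},\qquad X=\frac{(q+j)W\sin\psi\cos\psi}{N}.
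$$
These numbers satisfy
$$
qP_0+Q_0=p\qquad\text{and}\qquad P_0+Q_0-1=\frac{P_0+qQ_0}{p}=\frac{V(C+j^2S)}{N}.
$$
The Cauchy--Schwarz inequality gives $(pC+ES)(EC+pj^2S)\ge pEW^2$. Thus
$$
X^2\le KP_0Q_0\qquad\text{with}\qquad K=\frac{(q+j)^2}{(q+1)(q+j^2)}\le1.
$$
By \eqref{eq:F2} and Lemma \ref{le:young}, it remains to verify \eqref{eq:K}.

The condition $4-2\sqrt2\le p\le4+2\sqrt2$ is equivalent to $\kappa^2\le1/2$, and then \eqref{eq:K} follows from $K\le1$.
Suppose instead that $\kappa^2>1/2$ and $\Theta\ge3\pi/2$.
Since $\beta=(q-1)/(j-1)$, formula \eqref{eq:int} becomes
$$
\frac\Theta\pi=1+\frac{j-q}{(q-1)\sqrt j}.
$$
This expression, $K$ and $\kappa^2=(q-1)^2/(q+1)^2$ are all unchanged when $(q,j)$ is replaced by $(1/q,1/j)$.
We may therefore assume $q>1$, and then $\kappa^2>1/2$ means that $\sqrt q-1/\sqrt q>2$.
It follows that
$$
\sqrt{\frac jq}-\sqrt{\frac qj}\ \ge\ \frac{q-1}{2\sqrt q}>1,\qquad\text{so}\qquad\frac jq>\frac{3+\sqrt5}{2}>1+\sqrt2.
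$$
Hence $K\le(1+q/j)^2/(q+1)\le2/(q+1)$.
As $\kappa^4\le q/(q+1)$, we obtain
$$
2K\kappa^4\le\frac{4q}{(q+1)^2}=1-\kappa^2.
$$
This is \eqref{eq:K}, because $\kappa^2<2\kappa^4$ in the present case. $\hfill\Box$\\

\noindent{\bf Proof of Theorem \ref{th:main}.}
Put $h_*=h(z_*)$ and let $v$ be a stream function of $h$.
We have $0<h<1$ in $\Omega$.
Unless otherwise stated, constants depend only on $p$, $\Theta$ and $|I|$.

\emph{Step 1: Level curves.}
By (b), all but countably many $\lambda\in(0,1)$ are regular values of $h$.
For such $\lambda$, the set $\Gamma_\lambda=\{z\in\Omega:h(z)=\lambda\}$ is a one-dimensional $C^1$ manifold.
It can approach $\partial\Omega$ only at the two points of $J'$ where the boundary data equal $\lambda$.
By the maximum principle, its closure encloses no subdomain of $\Omega$.
Hence $\Gamma_\lambda$ is a single arc, and both its ends lie in $\{t>L\}$.
We orient it by the vector $(-h_\theta,h_t)$.
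By \eqref{eq:stream}, $v$ is then strictly increasing along $\Gamma_\lambda$.

\emph{Step 2: Normalization of $v$.}
Let $y$ be the midpoint of a side of the rectangle $(-1,0)\times I$ on which $\theta$ is constant.
This side is a straight segment in the $x$-plane.
Odd reflection therefore extends $h$, as a solution, to a disc of fixed radius about $y$, and $v$ extends with it.
We normalize $v(y)=0$.

By (c) and Harnack's inequality, $|h|\le ch_*$ in a smaller disc of fixed radius, and $|Dh(y)|\ge h_*/c$.
By (a) and \eqref{eq:stream}, the map $(h/h_*,\,v/h_*^q)$ has a uniformly bounded and uniformly H\"older continuous derivative near $y$.
Its Jacobian $e^{(2-p)t}|Dh|^p/h_*^p$ is at least $1/c$ at $y$.
By the inverse function theorem, the image of the disc contains a square $[-c_0,c_0]^2$, where $c_0=c_0(p,|I|)\in(0,1)$.
The points of the disc where $h>0$ lie in the rectangle, and $v$ is injective on $\Gamma_\lambda$.
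Hence, for regular values $\lambda<c_0h_*$,
\begin{align}\label{eq:entrance}
\Gamma_\lambda\cap\{|v|\le c_0h_*^q\}\ \text{ lies in $\{t<0\}$, and $v$ maps it onto }[-c_0h_*^q,\,c_0h_*^q].
\end{align}
Let $\psi$ be defined by \eqref{eq:psi}.
At any point with $h=\lambda$ and $|v|\ge c_0h_*^q$ we have
\begin{align}\label{eq:cos}
\cos\psi\le c\,e^{(2-p)t/q}\,\frac{\lambda}{h_*}.
\end{align}

\emph{Step 3: Integrals along level curves.}
Let $f$ be one of the positive functions $a$ and $\alpha a+b$, and let $\tau\in[0,L]$.
Whenever $\lambda$ is a regular value and $\Gamma_\lambda$ meets the line $t=\tau$ transversally, we define the oriented integral
$$
\Sigma_f(\lambda,\tau)=\int_{\Gamma_\lambda\cap\{t<\tau\}}f(\psi)\,d\psi.
$$
By Sard's theorem in one variable, $\Sigma_f$ is defined for almost every $\lambda$ when $\tau$ is fixed, and for almost every $\tau$ when a regular value $\lambda$ is fixed.

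The set $\Gamma_\lambda\cap\{t<\tau\}$ consists of finitely many arcs, and $v$ maps them onto disjoint intervals.
Only the values of $\psi$ at the endpoints of the arcs contribute to $\Sigma_f$.
At all these endpoints $t=\tau$ and $h=\lambda$, so by \eqref{eq:psi} the value of $\psi$ there is one and the same increasing function of $v$.
Consequently, $\Sigma_f$ is the integral of $f$ over a disjoint union of subintervals of $(-\pi/2,\pi/2)$, and
\begin{align}\label{eq:S1}
0\le\Sigma_f(\lambda,\tau)\le\int_{-\pi/2}^{\pi/2}f\,d\psi.
\end{align}
If $\lambda<c_0h_*$, then one of the arcs contains the set in \eqref{eq:entrance}.
Applying \eqref{eq:cos} at its endpoints gives
\begin{align}\label{eq:S2}
\Sigma_f(\lambda,\tau)\ge\int_{-\pi/2}^{\pi/2}f\,d\psi-c\,e^{(2-p)\tau/q}\,\frac{\lambda}{h_*}.
\end{align}

\emph{Step 4: Integration of \eqref{eq:F}.}
Let $\ell(\lambda)$ be the length of $\Gamma_\lambda\cap\{t<L\}$.
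The boundary data vanish near $\partial\Omega\cap\{t\le L\}$, so Caccioppoli's inequality gives $Dh\in L^p(\Omega\cap\{t<L\})$.
By the coarea formula, $\int_0^1\ell(\lambda)\,d\lambda<\infty$.
We can therefore choose regular values $\epsilon\to0$ such that $\epsilon\,\ell(\epsilon)\to0$ and $\Gamma_\epsilon$ is transversal to the lines $t=0$ and $t=L$.
The set $\Omega_\epsilon=\{h>\epsilon,\ 0<t<L\}$ is relatively compact in $\Omega$ and has piecewise $C^1$ boundary.
We integrate the terms of \eqref{eq:F} over it.

The expression $s_t\psi_\theta-s_\theta\psi_t$ is $|Ds|$ times the derivative of $\psi$ along the oriented level curves.
The coarea formula, together with \eqref{eq:S1} and \eqref{eq:S2}, yields
\begin{align*}
\int_{\Omega_\epsilon}a(\psi)(s_t\psi_\theta-s_\theta\psi_t)
&=\int_\epsilon^1\big(\Sigma_a(\lambda,L)-\Sigma_a(\lambda,0)\big)\frac{d\lambda}{\lambda}\\
&\le\int_0^1\big(A-\Sigma_a(\lambda,0)\big)\frac{d\lambda}{\lambda}\ \le\ A\log\frac1{h_*}+c.
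\end{align*}

For almost every $\tau$, the section $\Omega_\epsilon\cap\{t=\tau\}$ is a finite union of intervals.
The curve $\Gamma_\epsilon$ enters $\{t<\tau\}$ at their lower endpoints and leaves it at their upper endpoints.
Hence, by \eqref{eq:S1}, \eqref{eq:S2} and \eqref{eq:int},
$$
\int_{\Omega_\epsilon}\big(\alpha a(\psi)+b(\psi)\big)\psi_\theta=\int_0^L\Sigma_{\alpha a+b}(\epsilon,\tau)\,d\tau\ \longrightarrow\ (\alpha A+\Theta)L\qquad\text{as }\epsilon\to0.
$$

Finally, let $G(\psi)=\int_{-\pi/2}^\psi g$.
Since $g$ is odd, $G(\pm\pi/2)=0$, and so $|G(\psi)|\le c\cos\psi$.
We apply the divergence theorem to $g(\psi)\psi_t=\partial_tG(\psi)$.
The sections $t=0$ and $t=L$ have measure at most $2\pi$, and \eqref{eq:cos} holds on $\Gamma_\epsilon\cap\{0\le t\le L\}$ by \eqref{eq:entrance}.
Thus
$$
\left|\int_{\Omega_\epsilon}g(\psi)\psi_t\right|\le c+c'\,\epsilon\,\ell(\epsilon),
$$
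where $c'$ may depend on $L$ and $h_*$ but not on $\epsilon$.

Adding these estimates and letting $\epsilon\to0$, we conclude from Lemma \ref{le:pointwise} that
$$
0\le A\log\frac1{h_*}-(\alpha A+\Theta)L+|\Omega\cap\{0<t<L\}|+c.
$$
This is the assertion of the theorem. $\hfill\Box$

\section{Applications to classical growth problems}\label{sec:applic}

In each application we construct a channel on whose walls the subsolution vanishes.
We then combine \eqref{eq:comp} with Harnack's inequality and Theorem \ref{th:main}.

\subsection*{The case $\Theta=2\pi$: simply connected domains}

Here \eqref{eq:ass} holds for every $p$, and $\alpha=1-1/p$.

\begin{theorem}\label{th:beurling}
Let $1<p<\infty$, let $D\ne\mathbb R^2$ be a simply connected domain, and let $x_0\in\partial D$.
Suppose that $u\le1$ is $p$-subharmonic in $D\cap B(x_0,R)$ and that $\limsup_{x\to y}u(x)\le0$ for all $y\in\partial D\cap B(x_0,R)$. Then
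$$
u(x)\le c(p)\left(\frac{\operatorname{dist}(x,\partial D)}{R}\right)^{1-1/p}\qquad\text{for }x\in D\cap B(x_0,R/2).
$$
Consequently, if $u$ is $p$-subharmonic in $D$ and satisfies \eqref{eq:bc}, then either $u\le0$ or
$$
\liminf_{R\to\infty}\frac{M(R)}{R^{1-1/p}}>0.
$$
\end{theorem}

The solution of Krol' and Aronsson in the complement of a ray shows that the exponent is optimal in both statements.
By the interior gradient estimate it also follows that a $p$-harmonic function which vanishes on a relatively open part of $\partial D$ is locally H\"older continuous with exponent $1-1/p$ up to that part.\\

\noindent{\bf Proof.}
Fix $\epsilon>0$ and let $U=(u-\epsilon)^+$, extended by zero to $B(x_0,R)$.
This function is $p$-subharmonic and vanishes in a neighbourhood of $B(x_0,R)\setminus D$.
Put $\delta(x)=\operatorname{dist}(x,\partial D)$ and $d(x)=3R/4-|x-x_0|$, and let
$$
H=\sup\left\{U(x)\big(d(x)/\delta(x)\big)^\alpha:x\in D,\ d(x)\ge0\right\}.
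$$
It suffices to show that $H\le c(p)$ and then let $\epsilon\to0$.
We may assume $H>0$.
By upper semicontinuity, the supremum is finite and attained at some point $\bar x$.
Write $\delta=\delta(\bar x)$ and $d=d(\bar x)$.
If $\delta\ge d/100$, then $H\le100^\alpha$, so we assume $\delta<d/100$.

Let $y\in\partial D$ be a point nearest to $\bar x$, and let $\eta=2^{-1-1/\alpha}<1/4$.
If $x\in D$ and $|x-y|\le\eta\delta$, then $\delta(x)\le\eta\delta$ and $d(x)\ge d/2$.
Therefore
\begin{align}\label{eq:half}
U\le H(2\eta\delta/d)^\alpha=U(\bar x)/2\qquad\text{in }\overline{B(y,\eta\delta)}.
\end{align}
Since $D$ is simply connected, the component of $\mathbb R^2\setminus D$ containing $y$ is unbounded.
Hence there is a simple polygonal arc on which $U=0$, which joins the two boundary circles of the annulus $\eta\delta<|x-y|<d/2$ within that annulus, and which stays within distance $\eta\delta/10$ of $\mathbb R^2\setminus D$.

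We use the coordinates $x=y+\eta\delta e^{t+i\theta}$ and define $L$ by $\eta\delta e^{L+1}=d/2$.
Cut the annulus along the arc and lift it to the $(t,\theta)$-plane.
Attach the rectangle $(-1,0)\times I$ along the side $t=0$, so that $|I|=2\pi$.
The result is a channel $\Omega$ of length $L$, with $J$ the side $t=L+1$, and $|\Omega\cap\{0<t<L\}|=2\pi L$.
By \eqref{eq:half}, we can apply \eqref{eq:comp} to $w=U-U(\bar x)/2$ with $M=1$.
This gives $U(\bar x)/2\le h(\bar x)$.

The segment from $\bar x$ towards $y$, stopped at the circle $|x-y|=\eta\delta$, has distance at least $\eta\delta$ from $\mathbb R^2\setminus D$.
It therefore has distance at least $9\eta\delta/10$ from the arc.
Following this segment and then crossing the rectangle, we join $\bar x$ to $z_*$ by a Harnack chain whose length depends only on $p$.
Theorem \ref{th:main} now yields
$$
U(\bar x)\le c\,h(z_*)\le c\,e^{-\alpha L}\le c\,(\delta/d)^\alpha,
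$$
that is, $H\le c(p)$.
The last statement follows by applying the estimate to $u/M(R+|x_0|)$ at a fixed point where $u>0$. $\hfill\Box$

\subsection*{The case of a variable opening}

\begin{theorem}\label{th:ahlfors}
Let $\Theta\in(0,2\pi]$ and suppose that \eqref{eq:ass} holds.
Let $D$ be a domain such that $\partial D\cup\{\infty\}$ is a Jordan curve on the sphere, and let $u$ be $p$-subharmonic in $D$ and satisfy \eqref{eq:bc}.
Then either $u\le0$, or there is a constant $c$ such that for all large $R$
$$
\log M(R)\ \ge\ \alpha(p,\Theta)\log R+\frac1A\int_1^R\big(\Theta-\vartheta(r)\big)\frac{dr}{r}-c.
$$
In the second case, if $\int_1^R(\vartheta(r)-\Theta)\,dr/r$ is bounded above, then
$$
\liminf_{R\to\infty}\frac{M(R)}{R^{\alpha(p,\Theta)}}>0.
$$
\end{theorem}

The conclusion is sharp in the sector of opening $\Theta<2\pi$.
The domain is not required to lie in any sector, and its sections may have many components.\\

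\noindent{\bf Proof.}
Let $U$ be $u^+$ extended by zero, and suppose that $U(\bar x)>0$.
The integral $\int_1^R\vartheta(r)\,dr/r$ equals the integral of $|x|^{-2}$ over $D\cap\{1<|x|<R\}$.
It changes only by a bounded amount under translations and dilations of $D$.
We may therefore assume that $0\in\partial D$ and that $m:=\max_{|x|\le1}U<U(\bar x)$.

Consider the two unbounded subarcs of $\partial D$ which start at their last points on the unit circle.
Together with an arc of that circle they bound a domain $D'\subset\{|x|>1\}$ which agrees with $D$ outside a bounded set.
By the maximum principle, the component of $D\cap\{|x|>1\}$ containing $\bar x$ is unbounded.
It does not meet $\partial D'$, so $\bar x\in D'$.

Lift $D'$ to the $(t,\theta)$-plane.
Let $\{0\}\times I$ be the lifted arc of the unit circle, and attach the rectangle $(-1,0)\times I$.
Fix a path from $\bar x$ to $z_*$ in the resulting domain.
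For large $R$, one of the components of the section $t=\log R$ is a crosscut which separates this path from infinity.
Let $J$ be its closure and $\Omega$ its bounded side.
Then $\Omega$ is a channel of length $L=\log R-1$, and
$$
|\Omega\cap\{0<t<L\}|\le\int_1^R\vartheta(r)\frac{dr}{r}+c.
$$
We apply \eqref{eq:comp} to $w=U-m$ and use Harnack's inequality along the fixed path.
This gives $0<U(\bar x)-m\le cM(R)h(z_*)$ with $c$ independent of $R$.
Theorem \ref{th:main} completes the proof. $\hfill\Box$

\subsection*{The case $\Theta=2\pi/k$: several tracts}

In the next theorem nothing is assumed about the shape or the connectivity of the domains.

\begin{theorem}\label{th:dca}
Let $4-2\sqrt2\le p\le4+2\sqrt2$ and $k\ge2$, and let $D_1,\dots,D_k$ be pairwise disjoint domains in $\mathbb R^2$.
Suppose that each $u_i$ is $p$-subharmonic in $D_i$, satisfies \eqref{eq:bc} there, and is positive somewhere.
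Then the corresponding maxima $M_i(R)$ satisfy
$$
\liminf_{R\to\infty}\frac{M_1(R)\cdots M_k(R)}{R^{k\,\alpha(p,2\pi/k)}}>0.
$$
In particular, if $u$ is continuous and $p$-subharmonic in $\mathbb R^2$ and some set $\{u>\lambda\}$ has at least $k$ components, then
$\liminf_{R\to\infty}M(R)/R^{\alpha(p,2\pi/k)}>0$.
\end{theorem}

Both statements are sharp, as is seen by placing the solution of Krol' and Aronsson in each of $k$ congruent sectors.\\

\noindent{\bf Proof.}
After a dilation, we may assume that the open unit disc meets every $D_i$.
Let $U_i$ be $u_i^+$ extended by zero.
It is not constant, so the strong maximum principle provides a point $x_i$ and a number $m_i$ with
$$
0\le\max_{|x|\le1}U_i<m_i<U_i(x_i).
$$
Fix a polygonal path in $D_i$ from $x_i$ to the unit circle, which meets the closed unit disc only at its endpoint $y_i$ and is radial near $y_i$.
Fix also a thin closed tubular neighbourhood $T_i\subset D_i$ of this path.

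Let $R$ be large and $Z=\{1\le|x|\le R\}$.
The set $(\{U_i\ge m_i\}\cup T_i)\cap Z$ is a compact subset of $D_i$.
Enclose it in a relatively open subset of $Z$ whose closure lies in $D_i$ and whose relative boundary consists of finitely many disjoint polygonal arcs and closed curves.
Let $Z_i$ be the component of this set which contains the path.
Since $U_i<m_i$ on the relative boundary of $Z_i$ and on the unit circle, the maximum principle forces $Z_i$ to reach the circle $|x|=R$.
Thus the connected sets $Z_1,\dots,Z_k$ have disjoint closures, and each of them joins the two boundary circles of $Z$.

Lift $Z_i$ to the strip $0\le t\le\log R$.
Since $k\ge2$, the lift is bounded.
Let $\Omega_i'$ be the region between the lowest and the highest of its boundary arcs that cross the strip.
A connected set which crosses the strip and avoids the closure of this lift cannot lie between those two arcs, since it would separate them.
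Hence the regions $\Omega'_i$ and their translates by multiples of $2\pi$ in $\theta$ are pairwise disjoint.
With $L=\log R-1$ we get
\begin{align}\label{eq:sum}
\sum_{i=1}^k|\Omega_i'\cap\{0<t<L\}|\le2\pi L.
\end{align}

Attach to $\Omega_i'$ a rectangle $(-1,0)\times I_i$, where $I_i$ corresponds to a fixed small arc of the unit circle about $y_i$, contained in $T_i$.
This gives a channel of length $L$, with $J$ the side $t=\log R$.
Let $h_i$ be a potential of this channel and $z_{*,i}$ the centre of its rectangle.
We apply \eqref{eq:comp} to $U_i-m_i$ and use Harnack's inequality in the fixed tube and rectangle.
This gives $0<U_i(x_i)-m_i\le cM_i(R)h_i(z_{*,i})$, with $c$ independent of $R$.
By Theorem \ref{th:main} with $\Theta=2\pi/k$,
$$
\log M_i(R)\ge\alpha L+\frac1A\left(\frac{2\pi L}{k}-|\Omega_i'\cap\{0<t<L\}|\right)-c.
$$
Summing over $i$ and using \eqref{eq:sum} proves the first statement.
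The second follows by taking $u_i=u-\lambda$ on $k$ components of $\{u>\lambda\}$. $\hfill\Box$

\section{Interpretation in terms of nonlinear diffusion}

Equation \eqref{eq:main} describes a steady concentration $h$ whose flux obeys the power law $-|Dh|^{p-2}Dh$.
In a channel, the concentration is held at $1$ on $J$ and the walls absorb.
The level curves of $v$ are the flow lines, and the difference of $v$ between two points is the amount of substance passing between them.

The right hand side of \eqref{eq:psi} compares the local concentration with the amount passing between the given point and a central flow line.
In a sector, this ratio depends only on the polar angle and determines it, through $d\theta=b(\psi)\,d\psi$.
In a general channel, $\psi$ therefore tells where the point would lie if the channel were a sector.
The proof of Theorem \ref{th:main} integrates the nonnegative quantity $F$, which measures the deviation from the flow in the sector.

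In these terms, Theorem \ref{th:beurling} says that for every power law, and up to a constant factor, a straight absorbing wall protects its tip least among all connected walls of the same reach.
Theorem \ref{th:dca} says that, in the stated range of $p$, the same is true of $k$ equally spaced straight walls, when protection is measured by the product of the concentrations in the $k$ compartments.

\end{document}
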